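\documentclass[11pt]{article}
\usepackage{amsfonts,amsmath,amsthm,enumerate,parskip}
\usepackage[margin=2cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem*{dfn*}{Definition}
\newcommand{\Q}{\mathbb{Q}}

\title{The Simonovits--S\'os conjecture via valuations and heights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $F$ be a graph on $k\ge 4$ vertices and let $0<p<1$. Simonovits and S\'os conjectured that a large graph must be quasirandom if each of its vertex subsets contains about as many induced copies of $F$ as it would in $G(n,p)$. They proved this for regular $F$. We study the conjecture using $\ell$-adic valuations and heights of algebraic numbers.

We prove it at every rational density $p$ for \emph{every} graph $F$ of even order $k\ge 42$. At density $1/2$ we prove it for all large graphs, except those of odd order whose number of edges is one of at most $\log^6k$ explicit values.

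At all real densities simultaneously, we prove it for almost all graphs, and for all large graphs with at most $k^2/(5\log^5k)$ edges. The latter include all large trees, planar graphs and graphs of bounded degree.
\end{abstract}

\section{Introduction}

The theory of quasirandomness asks which deterministic properties make a structure resemble a random one. A sequence of $n$-vertex graphs $G$ is \emph{$p$-quasirandom} if every $U\subseteq V(G)$ spans $p|U|^2/2\pm o(n^2)$ edges, or equivalently if it converges to the constant graphon $p$. Thomason \cite{Th} and Chung, Graham and Wilson \cite{CGW} found many equivalent forms of this property.

The total number of copies of one fixed graph does not in general detect quasirandomness. Simonovits and S\'os \cite{SS1} showed that it does, for any graph with an edge, once the count is required to be correct inside every vertex subset (see also \cite{CFS}). That theorem concerns copies which need not be induced. Our subject is the induced problem, in which the count is no longer monotone in $G$.

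Throughout, $F$ is a graph with $k$ vertices and $e$ edges, $N=\binom k2$, and
\[
\beta(x)=x^{e}(1-x)^{N-e}.
\]
Write $N^*_G(F;U)$ for the number of labelled induced copies of $F$ in $G[U]$. The equation $\beta(x)=\beta(p)$ usually has a second solution $\bar p\in(0,1)$, and induced counts of $F$ cannot distinguish $G(n,p)$ from $G(n,\bar p)$. The following definition allows for this.

\begin{dfn*}
Let $0<p<1$. For a sequence of $n$-vertex graphs $G$ with $n\to\infty$, consider the property
\begin{itemize}
\item ${\cal P}^*(F,p)$: $N^*_G(F;U)=\beta(p)|U|^k\pm o(n^k)$ uniformly over all $U\subseteq V(G)$.
\end{itemize}
We call $F$ \emph{locally forcing at $p$} if every convergent sequence with this property is $p$-quasirandom or $\bar p$-quasirandom, that is, has a constant limit graphon.
\end{dfn*}

The three-vertex path and its complement are not locally forcing at all densities. Simonovits and S\'os \cite{SS1,SS2} proposed that there are no larger exceptions.

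\begin{conj}[Simonovits--S\'os]\label{conj}
Every graph on at least four vertices is locally forcing at every $p\in(0,1)$.
\end{conj}

They verified this for some special families, including the following one \cite{SS2}.

\begin{thm}[Simonovits--S\'os]\label{thm:regular}
Every regular graph on at least two vertices is locally forcing at every $p\in(0,1)$.
\end{thm}

Shapira and Yuster \cite{SY} obtained the conclusion for every $F$ under a stronger hypothesis, in which each vertex of $F$ is sent to its own prescribed set. Janson \cite{J} recast the problem in terms of graph limits, which leaves the algebraic difficulty untouched. Buci\'c, Long, Shapira and Sudakov \cite{BLSS}, whose terminology we follow, studied the analogue for tournaments. They found that a positive proportion of all tournaments are not locally forcing, and they single out Conjecture \ref{conj} as one of the main conjectures in the area. We know of no earlier result verifying it for a positive proportion of all graphs, even at $p=1/2$.

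\subsection{Rational densities}

Our first result makes no assumption on the structure of $F$.

\begin{thm}\label{thm:even}
Every graph whose number of vertices is even and at least $42$ is locally forcing at every rational $p\in(0,1)$.
\end{thm}

The density $1/2$ corresponds to the uniformly random graph, and is the counterpart of the setting of \cite{BLSS}. Here we can also treat odd order, apart from a few edge counts.

\begin{thm}\label{thm:half}
Let $k$ be sufficiently large. Then $F$ is locally forcing at $1/2$, unless $k$ is odd and $e/N$ is a fraction other than $1/2$ whose denominator in lowest terms is at most $\log^3k$.
\end{thm}

Thus at most $\log^6k$ of the $N+1$ possible values of $e$ remain.

\subsection{Arbitrary densities}

The next two results establish the full statement of the conjecture for wide classes of graphs. Let $\delta$ and $\Delta$ be the minimum and maximum degree of $F$.

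\begin{thm}\label{thm:sparse}
Let $k$ be sufficiently large. Then $F$ is locally forcing at every $p\in(0,1)$ if either
\begin{enumerate}[(i)]
\item $\min(e,N-e)\le k^2/(5\log^5k)$, or
\item no fraction with denominator at most $\log^5k$ lies strictly between $\delta/(k-1)$ and $\Delta/(k-1)$.
\end{enumerate}
\end{thm}

Part (i) covers all large trees, planar graphs, graphs of bounded degree and $K_{s,s}$-free graphs (for fixed $s$), together with their complements. Part (ii) extends Theorem \ref{thm:regular} to many nearly regular graphs. Finally, typical graphs behave differently from typical tournaments.

\begin{thm}\label{thm:random}
With probability tending to $1$, the random graph $G(k,1/2)$ is locally forcing at every $p\in(0,1)$ simultaneously.
\end{thm}

These results do not settle Conjecture \ref{conj} in full. The remaining cases are discussed in the last section.

All four proofs start from one identity. If $F$ is not locally forcing, then the generating function of its cuts, evaluated at some $\lambda\neq1$, equals that of the complete graph evaluated at some $\mu$. The identity has integer coefficients, so it can be examined at every place of the field generated by $\lambda$ and $\mu$. At a prime dividing the denominator of $p$, we compare finite differences of its two sides. For real $p$, we use it to construct an algebraic number whose height is too small.

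\noindent\textbf{Organisation of the paper:} Section \ref{sec:cut} derives the identity. Theorem \ref{thm:even} is proved in Section \ref{sec:adic}, and Theorems \ref{thm:sparse} and \ref{thm:random} in Section \ref{sec:height}. Section \ref{sec:half} combines the two methods to prove Theorem \ref{thm:half}.

\noindent\textbf{Notation:} Let $V=V(F)$, let $d(w)$ be the degree of a vertex $w$, and let $c(A)$ be the number of edges between $A$ and $V\setminus A$. We put $t_j=j(k-j)$. Logarithms are natural unless a base is shown, and implied constants are absolute. We often use the fact, which follows from Kummer's theorem, that a prime power dividing $\binom kj$ is at most $k$.

\section{Local forcing and the cut polynomials}\label{sec:cut}

\begin{dfn*}
For $0\le j\le k$, the $j$-th \emph{cut polynomial} of $F$ is $P_j(X)=\sum_{A\in\binom Vj}X^{c(A)}$.
\end{dfn*}

\begin{prop}\label{prop:reduction}
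Suppose that $k\ge5$ and that $F$ is not locally forcing at $p$. Then $F$ is not regular, and there are real numbers $u\in(0,1)$ and $\lambda>0$, with $\beta(u)=\beta(p)$ and $\lambda\ne1$, such that $\mu=1+u(\lambda-1)$ satisfies
\begin{equation}\label{eq:main}
P_j(\lambda)=\binom kj\mu^{t_j}\qquad\text{for all }0\le j\le k.
\end{equation}
\end{prop}

The first half of the proof is the known reduction to two-part configurations, see \cite{SS2,J}, and \cite{BLSS} for tournaments. We include it for completeness. The second half uses the equations indexed by $0,1,k-1,k$, which also play the main role in the non-induced problem solved in \cite{WWY}.

\begin{proof}
By Theorem \ref{thm:regular}, $F$ is not regular, so $0<e<N$. Let $W$ be a non-constant limit of a sequence satisfying ${\cal P}^*(F,p)$. Identify $V$ with $\{1,\dots,k\}$, and let $\Psi$ be the symmetrisation of
\[
\prod_{ij\in E(F)}W(x_i,x_j)\prod_{ij\notin E(F)}(1-W(x_i,x_j)).
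\]
In the limit, $\int_{U^k}\Psi=\beta(p)|U|^k$ for every measurable $U\subseteq[0,1]$. By inclusion-exclusion and Lebesgue differentiation, $\Psi=\beta(p)$ almost everywhere (see \cite{J}).

Since $W$ is symmetric and non-constant, there are distinct $x,y,y'\in(0,1)$ such that $(x,y)$ and $(x,y')$ are Lebesgue points of $W$ with different values $s$ and $s'$. Fix $\varepsilon>0$. Choose a large fixed number of independent uniform points in each of three equal intervals centred at $x,y,y'$. If the intervals are short enough, then the following hold with positive probability: $\Psi=\beta(p)$ on all $k$-tuples of distinct chosen points, $W$ is within $\varepsilon$ of $s$ between the first and second groups, and $W$ is within $\varepsilon$ of $s'$ between the first and third. By Ramsey's theorem, each group contains $k$ points on whose pairs $W$ varies by at most $\varepsilon$.

Let $\varepsilon\to0$ along a sequence for which the values inside the three groups converge, to $u,v,v'$ say. Exchanging $y$ and $y'$ if necessary, we may assume that $s\ne u$. For a set $S$ of pairs of vertices, put $\phi_z(S)=z^{|S\cap E(F)|}(1-z)^{|S\setminus E(F)|}$, where $0^0=1$. Evaluating $\Psi$ at $j$ points of the first group and $k-j$ of the second gives
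\begin{equation}\label{eq:two}
\binom kj^{-1}\sum_{A\in\binom Vj}\phi_u\Big(\binom A2\Big)\,\phi_v\Big(\binom{V\setminus A}2\Big)\,\phi_s\big(A\times(V\setminus A)\big)=\beta(p).
\end{equation}
The cases $j=0,k$ give $\beta(u)=\beta(v)=\beta(p)$, so $u,v\in(0,1)$. The cases $j=1,k-1$ then give $g(v)=g(u)=1$, where
\[
g(z)=\frac1k\sum_{w\in V}\Big(\frac sz\Big)^{d(w)}\Big(\frac{1-s}{1-z}\Big)^{k-1-d(w)}\qquad(0<z<1).
\]

Suppose that $u\neq v$. If $s\in\{0,1\}$, then $g$ is a constant multiple of $(1-z)^{1-k}$ or of $z^{1-k}$, and so takes the value $1$ at most once. Hence $0<s<1$. Now $g$ is strictly convex and $g(s)=g(u)=g(v)=1$, so $s=v$. The $k$ terms defining $g(u)$ then have arithmetic mean $1$ and geometric mean $(\beta(v)/\beta(u))^{2/k}=1$. They are therefore equal, which makes $F$ regular. This contradiction shows that $u=v$.

If $s<1$, dividing \eqref{eq:two} by $\beta(u)$ gives \eqref{eq:main} with
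\[
\lambda=\frac{s(1-u)}{u(1-s)}\ne1,\qquad \mu=\frac{1-u}{1-s}=1+u(\lambda-1).
\]
It remains to exclude $s\in\{0,1\}$. By taking complements, it suffices to exclude $s=0$. In that case $\lambda=0$ and $\mu=1-u$. The equations for $j=1,2$ show that $\mu^2$ is a rational number in $(0,1)$ and that $\binom k2(\mu^2)^{k-2}$ is an integer. So $\ell^{k-2}$ divides $\binom k2$ for some prime $\ell$, which is impossible as $2^{k-2}>k$.
\end{proof}

From now on we assume that $k\ge42$ and that $F$ is not locally forcing at $p$, and we fix $u,\lambda,\mu$ as in Proposition \ref{prop:reduction}. Note that $\mu>0$ and $\mu\ne1$. We write $m_j=\mu^{t_j}$.

\section{Graphs of even order}\label{sec:adic}

In this section $p$ is rational and $\ell$ is a prime dividing its denominator. Fix any embedding of $\Q(\lambda,u)$ into $\mathbb C_\ell$, and let $\nu$ be the valuation with $\nu(\ell)=1$. Thus $\nu(2)$ is $1$ if $\ell=2$ and is $0$ otherwise. Since $\nu(\beta(u))=N\nu(p)<0$, we have $\nu(u)<0$, and hence
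\[
\nu(u)=\nu(p)\le-1.
\]
As $\lambda-1=(\mu-1)/u$, this says that $\lambda$ is closer to $1$ than $\mu$ is. We will see that for even $k$ this is incompatible with \eqref{eq:main}.

Put $\kappa=\lfloor\log_\ell k\rfloor$, so that $\nu\big(\binom kj\big)\le\kappa$. We use two standard facts \cite{R}. First, $\nu(i!)\le(i-1)/(\ell-1)$ for $i\ge1$, with equality when $i$ is a power of $\ell$. Second, if $\nu(z-1)>1/(\ell-1)$, then $z=\exp\psi$ for some $\psi$ with $\nu(\psi)=\nu(z-1)$.

Let $\Lambda$ be the linear functional on polynomials of degree at most $k$ with $\Lambda(X^j)=m_j$, and let
\[
L_r=\Lambda((X-1)^r)=\sum_{j=0}^r(-1)^{r-j}\binom rj m_j
\]
be the $r$-th difference of the sequence $(m_j)$ at $0$. We first show that the left side of \eqref{eq:main} makes these differences small. For $\xi$ with $\nu(\xi)=0$, define
\[
\sigma(\xi)=\min\big\{\nu(\xi-1),\ \tfrac12\nu(\xi^2-1)\big\}.
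\]

\begin{lem}\label{lem:diff}
Let $H$ be a $k$-vertex graph, let $\nu(\xi)=0$, and let $y_j$ be the average of $\xi^{c(A)}$ over the $j$-sets $A\subseteq V(H)$, with cuts taken in $H$. For $r\le k$, the $r$-th difference of $(y_j)$ at $0$ has valuation at least $r\sigma(\xi)-\nu\big(\binom kr\big)$. If $H$ is complete, it has valuation at least $r\sigma(\xi)$.
\end{lem}

\begin{proof}
Let $x_w\in\{0,1\}$ indicate whether $w\in A$. Expanding and using $x_w^2=x_w$, we get
\[
\xi^{c(A)}=\prod_{w}\big(1+(\xi^{d(w)}-1)x_w\big)\prod_{ww'\in E(H)}\big(1+(\xi^{-2}-1)x_wx_{w'}\big)=\sum_{S\subseteq V(H)}\gamma_S\prod_{w\in S}x_w .
\]
Each contribution to $\gamma_S$ is a product over vertices and edges which together cover $S$. A vertex contributes valuation at least $\sigma(\xi)$ and an edge at least $2\sigma(\xi)$, so $\nu(\gamma_S)\ge|S|\sigma(\xi)$. Let $\bar\gamma_r$ be the average of $\gamma_S$ over the $\binom kr$ sets of size $r$. Then $y_j=\sum_r\binom jr\bar\gamma_r$, so $\bar\gamma_r$ is the difference in question. If $H$ is complete, then $\gamma_S$ depends only on $|S|$, and nothing is lost in averaging.
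\end{proof}

\begin{lem}\label{lem:units}
We have $\nu(\lambda)=\nu(\mu)=0$. Moreover, with $\tau=\nu(\mu-1)$ and $\sigma=\sigma(\lambda)$,
\begin{equation}\label{eq:sigma}
2\sigma\ge\tau+1+\nu(2)\qquad\text{and}\qquad \nu(L_r)\ge r\sigma-\nu\Big(\binom kr\Big)\quad(0\le r\le k).
\end{equation}
\end{lem}

\begin{proof}
Suppose that $\nu(\mu)<0$. Let $j$ be the largest power of $\ell$ below $k$. Then $\nu\big(\binom kj\big)\le1$ and $t_j>1$. By \eqref{eq:main},
\[
\sum_{A\in\binom Vj}(\lambda^{c(A)}-1)=\binom kj(\mu^{t_j}-1).
\]
The right side has valuation at most $1+t_j\nu(\mu)$. The left side has valuation at least $\min\{\nu(\lambda-1),t_j\nu(\lambda-1)\}$, which is strictly larger because $\nu(\lambda-1)\ge1+\nu(\mu)$.

Thus $\nu(\mu)\ge0$, so $\tau\ge0$ and $\nu(\lambda-1)\ge\tau+1$. It follows that $\nu(\lambda)=0$ and $\nu(\lambda+1)\ge\nu(2)$, which gives the first inequality in \eqref{eq:sigma}. The second is Lemma \ref{lem:diff} for $F$. Finally, if $\nu(\mu)>0$, then $\nu(m_j)>0$ for $0<j<k$, while $m_0=1$. So $\nu(L_{k-1})=0$, whereas \eqref{eq:sigma} gives $\nu(L_{k-1})\ge(k-1)/2-\kappa>0$.
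\end{proof}

We now use the right side of \eqref{eq:main}. Put
\[
a=\mu^{-2},\qquad b=\mu^{k-1},\qquad \alpha=\nu(a-1)=\tau+\nu(\mu+1),
\]
so that $0\le\alpha<\infty$. Since $m_{j+1}=ba^jm_j$, we have $\Lambda(Xf(X))=b\Lambda(f(aX))$ whenever $\deg f<k$. Taking $f=(X-1)^r$ yields
\begin{equation}\label{eq:rec}
L_{r+1}+L_r=b\sum_{i=0}^r\binom ri a^i(a-1)^{r-i}L_i\qquad(0\le r<k).
\end{equation}

\begin{lem}\label{lem:alpha}
We have $\alpha>\sigma-1/4$.
\end{lem}

\begin{proof}
Let $g_i=a^i(a-1)^{-i}L_i$ and $M=\min_{0\le i\le k}\nu(g_i)$. Then $M\le\nu(g_0)=0$. Let $i_0$ be the largest index with $\nu(g_{i_0})=M$. The $i_0$-th difference of the function $G(r)=\sum_{i\le i_0}\binom rig_i$ is the constant $g_{i_0}$. Hence $\nu(G(r))=M$ for some $r$ with $i_0+1\le r\le 2i_0+1$.

Suppose that $2i_0+2\le k$. For this $r$, the right side of \eqref{eq:rec} equals $b(a-1)^r\sum_i\binom rig_i$, which has valuation exactly $r\alpha+M$. Both terms on the left have larger valuation, since $r>i_0$. This is a contradiction, so $i_0\ge(k-1)/2$.

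Now $i_0\alpha\ge\nu(L_{i_0})\ge i_0\sigma-\kappa$. Thus $\alpha\ge\sigma-2\kappa/(k-1)$, and $8\lfloor\log_2k\rfloor<k-1$ for $k\ge42$.
\end{proof}

This estimate brings $\mu^4$ into the range of the exponential series, where a suitable difference can be evaluated exactly.

\begin{lem}\label{lem:minus}
If $k$ is even, then $\nu(\mu+1)>\nu(2)$.
\end{lem}

\begin{proof}
Suppose that $\nu(\mu+1)\le\nu(2)$. By \eqref{eq:sigma}, $\alpha\le2\sigma-1$.

If $\ell$ is odd, then $\alpha=\tau$ and $\sigma\ge(\alpha+1)/2$, so Lemma \ref{lem:alpha} gives $\alpha>1/2$. If $\ell=2$, then $\tau\ge\nu(\mu+1)$, so $\alpha\le2\tau$ and $\sigma\ge1+\alpha/4$, and Lemma \ref{lem:alpha} gives $\alpha>1$. In either case $\nu(\mu^2+1)=\nu(2)$. Hence $\mu^4=\exp\psi$, where
\[
\nu(\psi)=\alpha+\nu(2)>\max\{1/2,\,1/(\ell-1)\}.
\]

If $4\ell\le k$, let $r=\ell^m$ be the largest power of $\ell$ with $4r\le k$. Otherwise $\ell\ge11$, and we let $r=2$. We claim that
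\begin{equation}\label{eq:r}
\nu\Big(\frac{(2r)!}{r!}\Big)\le\frac r{\ell-1},\qquad \nu\Big(\frac{i!}{r!}\Big)<(i-r)\nu(\psi)\ \ (i>r),\qquad \kappa<r\Big(1+\nu(2)-\frac1{\ell-1}\Big).
\end{equation}
When $r=\ell^m$, the first two inequalities follow from $\nu(i!/r!)\le(i-r)/(\ell-1)$. The third holds in each of the following cases.
\begin{itemize}
\item If $\ell=2$, then $m\ge3$ and $\kappa=m+2<2^m$.
\item If $\ell=3$, then $m\ge2$ and $\kappa\le m+2<3^m/2$.
\item If $\ell\ge5$, then $m\ge1$ and $\kappa\le m+1<3\ell^m/4$.
\end{itemize}
When $4\ell>k$, all three inequalities follow from $\nu(12)=0$, $\nu(i!)\le(i-1)/10$ and $\kappa\le1$.

We estimate $T=\Lambda((X^2-1)^{2r})$ in two ways. On the one hand, $T$ is the $2r$-th difference at $x=0$ of
\[
m_{2x}=\mu^{4x(k/2-x)}=\sum_{i\ge0}\frac{\psi^i}{i!}\,x^i(k/2-x)^i.
\]
As $k$ is even, $x^i(k/2-x)^i$ has integer coefficients. Its $2r$-th difference is $0$ for $i<r$, is $\pm(2r)!$ for $i=r$, and is a multiple of $(2r)!$ for $i>r$. By \eqref{eq:r}, the term $i=r$ has strictly smallest valuation. Therefore
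\[
\nu(T)=r\nu(\psi)+\nu\Big(\frac{(2r)!}{r!}\Big)\le r\Big(2\sigma-1+\nu(2)+\frac1{\ell-1}\Big).
\]
On the other hand, $X^2-1=(X-1)((X-1)+2)$ gives $T=\sum_{i=0}^{2r}\binom{2r}i2^{2r-i}L_{2r+i}$. Since $\sigma\ge\nu(2)$, \eqref{eq:sigma} implies
\[
\nu(T)\ge2r(\sigma+\nu(2))-\kappa.
\]
Together, the two estimates contradict the third inequality in \eqref{eq:r}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:even}]
Let $k$ be even. By Lemma \ref{lem:minus}, $\nu(\mu+1)>\nu(2)$. Hence $\tau=\nu(2)$ and $\sigma(-\mu)>\nu(2)$. Let $L'_r$ be the $r$-th difference at $0$ of the sequence $m'_j=(-\mu)^{t_j}$. Lemma \ref{lem:diff} for the complete graph gives $\nu(L'_r)>r\nu(2)$ for $1\le r\le k$. As $k$ is even, $m_j=(-1)^jm_j'$, and so
\[
L_k=\sum_{j=0}^k\binom kjm'_j=\sum_{r=0}^k\binom kr2^{k-r}L'_r.
\]
The term $r=0$ equals $2^k$ and every other term has larger valuation. Thus $\nu(L_k)=k\nu(2)$. However, \eqref{eq:sigma} gives $\nu(L_k)\ge k\sigma\ge k(\nu(2)+1/2)$, a contradiction.
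\end{proof}

\section{Heights and arbitrary densities}\label{sec:height}

In this section $p\in(0,1)$ is arbitrary and $k$ is sufficiently large. We recall some facts about heights from \cite{BG}. For a place $v$ of a number field $K$, let $|\cdot|_v$ extend the usual or an $\ell$-adic absolute value of $\Q$, and put $n_v=[K_v:\Q_v]/[K:\Q]$. The weights $n_v$ above each place of $\Q$ sum to $1$. For $z\in K^\times$, the product formula states that $\sum_vn_v\log|z|_v=0$. The height of $z$ is
\[
h(z)=\sum_vn_v\log^+|z|_v=\frac12\sum_vn_v\big|\log|z|_v\big|.
\]
If $z$ is a root of a non-zero integer polynomial whose coefficients have absolute values summing to $B$, then $\deg(z)h(z)\le\log B$. In the other direction we have the following theorem \cite{D}.

\begin{thm}[Dobrowolski]\label{thm:dob}
There is $c_0>0$ such that, for every $d\ge16$, each non-zero algebraic number $z$ of degree at most $d$ which is not a root of unity satisfies
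\[
\deg(z)h(z)\ge c_0\Big(\frac{\log\log d}{\log d}\Big)^3.
\]
\end{thm}

\begin{lem}\label{lem:height}
The number $\lambda$ is algebraic and $\mu^2\in\Q(\lambda)$. The degree $D$ of $\lambda$ satisfies
\[
D=O\big((\Delta-\delta+\log k)\log k\big)\qquad\text{and}\qquad Dh(\lambda)=O(\log^2k).
\]
\end{lem}

\begin{proof}
We have $\mu^2=m_1^2/m_2\in\Q(\lambda)$. Since $t_j$ is quadratic in $j$, we also have $m_jm_{j-2}^3=m_{j-1}^3m_{j-3}$. So for $3\le j\le k$, the number $\lambda$ is a root of
\[
S_j=\binom k{j-1}^3\binom k{j-3}P_jP_{j-2}^3-\binom kj\binom k{j-2}^3P_{j-1}^3P_{j-3}.
\]
Let $J=\lfloor4\log_2k\rfloor+2$. We claim that $S_j$ is a non-zero polynomial for some $3\le j\le J$.

Suppose not, and let $y_j$ be the leading coefficient of $P_j/\binom kj$. Then $y_0=1$ and $y_jy_{j-2}^3=y_{j-1}^3y_{j-3}$ for $3\le j\le J$. Hence $y_j=y_1^jz^{\binom j2}$ for $j\le J$, where $z=y_2/y_1^2$ is a positive rational number. As $h(y_j)\le j\log k$, we obtain $\binom J2h(z)\le2J\log k$. This gives $h(z)<\log2$, so $z=1$, and $\binom kJy_1^J$ is an integer. But $0<y_1<1$, because $F$ is not regular. So $\ell^J$ divides $\binom kJ$ for some prime $\ell$, which is impossible as $2^J>k$. This proves the claim.

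The absolute values of the coefficients of this $S_j$ sum to at most $2k^{8J}$, which gives the bound on $Dh(\lambda)$. Every $i$-set $A$ has $i\delta-i^2\le c(A)\le i\Delta$. Hence the exponents occurring in $S_j$ lie in an interval of length at most $4J(\Delta-\delta+J)$. As $\lambda\ne0$, this bounds $D$.
\end{proof}

For a fixed $j$ and a place $v$, put $\epsilon_v=1$ if $v$ is archimedean and $\epsilon_v=\big|\binom kj\big|_v^{-1}$ otherwise. Then $1\le\epsilon_v\le k$ and $\sum_vn_v\log\epsilon_v=\log\binom kj$. The triangle inequality applied to \eqref{eq:main} gives
\begin{equation}\label{eq:place}
|\mu^2|_v^{t_j/2}\le\epsilon_v\max_{A\in\binom Vj}|\lambda|_v^{c(A)}.
\end{equation}
We use this to show that if the cut densities are all near a simple fraction, then $\mu$ is exactly the corresponding power of $\lambda$. Put $Q=\log^5k$.

\begin{lem}\label{lem:dependent}
Let $j\in\{1,\lfloor k/2\rfloor\}$, and let $r,q$ be integers with $1\le q\le Q$. If $|q\,c(A)/t_j-r|\le2/Q$ for every $A\in\binom Vj$, then $\mu^q=\lambda^r$.
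\end{lem}

\begin{proof}
Let $\xi=\mu^{2q}\lambda^{-2r}\in\Q(\lambda)$. By \eqref{eq:place}, every place $v$ of $\Q(\lambda)$ satisfies
\begin{equation}\label{eq:xi}
\log^+|\xi|_v\le\frac4Q\big|\log|\lambda|_v\big|+\frac{2q}{t_j}\log\epsilon_v.
\end{equation}
We claim that $Dh(\xi)=O(\log^2k/Q)$.

If $j=1$, summing \eqref{eq:xi} gives $h(\xi)\le8h(\lambda)/Q+2q\log k/(k-1)$. The hypothesis implies $\Delta-\delta\le4k/(qQ)$, so the claim follows from Lemma \ref{lem:height}.

If $j=\lfloor k/2\rfloor$, the last term of \eqref{eq:xi} vanishes at archimedean places. At the other places it is $O(Q\log k/k^2)$, which is less than $(\log2)/(2D)$ since $D=O(k\log k)$. At these places $\log^+|\xi|_v$ is either $0$ or at least $(\log2)/D$, because ramification indices are at most $D$. Hence $\log^+|\xi|_v\le\frac8Q\big|\log|\lambda|_v\big|$ for all $v$. So $h(\xi)\le16h(\lambda)/Q$, and the claim follows again.

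Thus $\deg(\xi)h(\xi)=O(\log^{-3}k)$, while $\deg(\xi)\le k^2$. By Theorem \ref{thm:dob}, $\xi$ is a root of unity. Since $\lambda$ and $\mu$ are positive real numbers, $\mu^q=\lambda^r$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sparse}]
Take $j=\lfloor k/2\rfloor$ in case (i) and $j=1$ in case (ii). In both cases, all the ratios $c(A)/t_j$ with $|A|=j$ lie in one interval $[r/q,r'/q']$ whose endpoints are consecutive in the Farey sequence of order $\lfloor Q\rfloor$. In case (i) this is the first or the last such interval.

The interval has length $1/(qq')$, and $q+q'>Q$. If $q'>Q/2$, then Lemma \ref{lem:dependent} applies to $(r,q)$. Otherwise $q>Q/2$ and it applies to $(r',q')$. So $\mu=\lambda^\gamma$, where $\gamma$ is an endpoint of the interval.

By \eqref{eq:main}, the numbers $\lambda^{c(A)-\gamma t_j}$ with $|A|=j$ have average $1$. Their exponents are all non-negative or all non-positive, so they all vanish. The average of $c(A)/t_j$ is $e/N$, and hence $\gamma=e/N$. The case $j=1$ of \eqref{eq:main} now says that the numbers $\lambda^{d(w)}$ have equal arithmetic and geometric means. So $F$ is regular, contrary to Proposition \ref{prop:reduction}.
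\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:random}]
With high probability $F\sim G(k,1/2)$ has $|2d(w)/(k-1)-1|\le2/Q$ for all $w$. Suppose that such an $F$ fails to be locally forcing at some $p$. By Lemma \ref{lem:dependent}, $\mu^2=\lambda$, so
\[
\sum_w\lambda^{d(w)-(k-1)/2}=k.
\]
The left side is strictly convex in $\log\lambda$, and the equation also holds at $1$. Therefore $\lambda$ is determined by the degrees. Moreover,
\[
\binom k2\lambda^{k-2}=P_2(\lambda)=\sum_{ww'\in\binom V2}\lambda^{d(w)+d(w')}+(\lambda^{-2}-1)Y,\qquad\text{where }\ Y=\sum_{ww'\in E(F)}\lambda^{d(w)+d(w')}.
\]
So $Y$ must take a value which is determined by the degrees. We show that this is unlikely.

Fix $\lfloor k/4\rfloor$ disjoint quadruples $(w_1,w_2,w_3,w_4)$ of vertices. Call a quadruple \emph{good} if the edges between $\{w_1,w_2\}$ and $\{w_3,w_4\}$ form a perfect matching, $d(w_1)\ne d(w_2)$ and $d(w_3)\ne d(w_4)$. The first condition holds independently with probability $1/8$, and each of the others fails with probability $O(k^{-1/2})$. So with high probability at least $k/50$ quadruples are good.

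Replacing the matching in a good quadruple by the other one preserves all degrees and the set of good quadruples. It changes $Y$ by
\[
\pm\big(\lambda^{d(w_1)}-\lambda^{d(w_2)}\big)\big(\lambda^{d(w_3)}-\lambda^{d(w_4)}\big)\neq0.
\]
Condition on the class of $F$ under these switches. If there are $s$ good quadruples, then the Erd\H os--Littlewood--Offord inequality \cite{E} shows that $Y$ takes any given value with probability at most $2^{-s}\binom s{\lfloor s/2\rfloor}$. For $s\ge k/50$ this is $O(k^{-1/2})$.
\end{proof}

\section{Graphs of odd order at density $1/2$}\label{sec:half}

In this section $p=1/2$, and $k$ is odd and sufficiently large. Let $K=\Q(\lambda,\mu)$. By Lemma \ref{lem:height} this is a number field of degree at most $2D$, and it contains $u$. The prime $2$ no longer gives a contradiction by itself, but it gives a congruence.

\begin{lem}\label{lem:congruence}
For every embedding of $K$ into $\mathbb C_2$, we have $\nu(\mu+1)\ge2$ and $\nu(\lambda-1)=2$.
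\end{lem}

\begin{proof}
We use the notation of Section \ref{sec:adic} with $\ell=2$. Lemma \ref{lem:alpha} gives $\alpha>0$. As $k$ is odd, $b=a^{-(k-1)/2}$ is an integer power of $a$, so $\nu(ba^r-1)\ge\alpha$ for all $r$. Write \eqref{eq:rec} as
\[
L_{r+1}=(ba^r-1)L_r+rba^{r-1}(a-1)L_{r-1}+b\sum_{i\le r-2}\binom ria^i(a-1)^{r-i}L_i.
\]
Induction gives $\nu(L_r)\ge r\alpha/2$ for all $r\le k$, and shows that the first and last terms on the right have valuation greater than $(r+1)\alpha/2$. When $r$ is odd, the middle term has valuation $\alpha+\nu(L_{r-1})$. Since $L_0=1$, it follows that $\nu(L_r)=r\alpha/2$ for every even $r\le k$.

Take $r=k-1$. Then $\binom kr$ is odd, so \eqref{eq:sigma} gives $\alpha\ge2\sigma\ge\tau+2$. Thus $\nu(\mu+1)\ge2$. Consequently $\tau=1$ and $\nu(\lambda-1)=\tau-\nu(u)=2$.
\end{proof}

We now distinguish the two possible values of $u$. The exceptional edge counts in Theorem \ref{thm:half} arise only from $u=\bar p$.

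\begin{lem}\label{lem:conjugate}
Write $e/N=r/q$ in lowest terms. If $u\ne1/2$, then $r/q\ne1/2$ and $q\le\log^3k$.
\end{lem}

\begin{proof}
If $r/q=1/2$, then $\beta$ has its unique maximum at $1/2$, which forces $u=1/2$. This proves the first assertion.

By Lemma \ref{lem:congruence}, $h(\lambda-1)\ge\log4$. Hence $h(\lambda)\ge h(\lambda-1)-\log2\ge\log2$, and Lemma \ref{lem:height} gives $D=O(\log^2k)$.

The equation $\beta(u)=\beta(1/2)$ reads $(2u)^r(2-2u)^{q-r}=1$. So $2u=\rho^{q-r}$ and $2-2u=\rho^{-r}$ for a positive real $\rho\ne1$. As $r$ and $q-r$ are coprime, $\rho\in K$. Adding the two equations gives
\[
\rho^{q-r}+\rho^{-r}=2,
\]
so $\rho$ is an algebraic unit. Each of its conjugates $z$ satisfies $|z|^{q-r}\le3$ and $|z|^{-r}\le3$. Since $h(\rho)=h(1/\rho)$, we obtain
\[
h(\rho)\le\frac{\log3}{\max(r,q-r)}\le\frac{2\log3}q.
\]
Also $\deg(\rho)=O(\log^2k)$. Theorem \ref{thm:dob} now gives $q=O(\log^2k\,(\log\log k)^3)$.
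\end{proof}

To exclude $u=1/2$, we apply the product formula to an expression which is small at $2$ and cannot be correspondingly large elsewhere. Auxiliary inequalities of this kind are familiar from lower bounds for heights, see for example \cite{Z}.

\begin{lem}\label{lem:product}
We have $u\ne1/2$.
\end{lem}

\begin{proof}
Suppose that $u=1/2$, so $\mu=(\lambda+1)/2$. Let $j=(k-1)/2$ and $t=t_j=(k^2-1)/4$. If $A,B$ are $j$-sets with $|A\setminus B|=i$, then the number of pairs separated by $A$ but not by $B$ is
\[
i(j-i)+i(k-j-i)=i(k-2i)\le\lfloor k^2/8\rfloor=t/2.
\]
So $c(A)-c(B)\le t/2$. Hence there is $x\in[1/2,1]$ such that $(x-1/2)t\le c(A)\le xt$ for all $j$-sets $A$. For each place $v$ of $K$, put
\[
\Phi_v=|(\lambda+3)(3\lambda+1)|_v\,|\lambda|_v^{2-4x}.
\]
Since $\lambda$ is a positive real number, the factors are non-zero, and $\sum_vn_v\log\Phi_v=0$.

If $v$ lies above $2$, then Lemma \ref{lem:congruence} shows that $|\lambda|_v=1$, and that $\lambda+3=2(\mu+1)$ and $3\lambda+1=3(\lambda+3)-8$ both have valuation at least $3$. So $\Phi_v\le1/64$.

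For the other places, put $R=|\lambda|_v$. If $R\ge1$, then \eqref{eq:place} gives
\begin{equation}\label{eq:R}
|(\lambda+1)/2|_v\le\epsilon_v^{1/t}R^x.
\end{equation}
If $R<1$, it gives $|(\lambda+1)/2|_v\le\epsilon_v^{1/t}R^{x-1/2}$, which is \eqref{eq:R} with $(\lambda,x)$ replaced by $(1/\lambda,3/2-x)$. This replacement preserves $\Phi_v$ and the range $[1/2,1]$ of $x$. So in bounding $\Phi_v$ we may assume that $R\ge1$ and that \eqref{eq:R} holds.

Suppose that $v$ lies above an odd prime. If $R=1$, then $\Phi_v\le1$. If $R>1$, then \eqref{eq:R} gives $R^{1-x}\le\epsilon_v^{1/t}$, while $\Phi_v\le R^{4-4x}$. In both cases $\Phi_v\le\epsilon_v^{4/t}$.

Suppose that $v$ is archimedean, and regard $\lambda$ as a complex number. Then $|\lambda+1|\le2R^x$, and
\[
|\lambda+3|^2=3|\lambda+1|^2-2R^2+6,\qquad|3\lambda+1|^2=3|\lambda+1|^2+6R^2-2.
\]
With $z=R^{2-2x}$ and $y=R^{-2}$, these give
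\[
\Phi_v^2\le z^4\,(12/z-2+6y)(12/z+6-2y),
\]
where both brackets are non-negative. The right side is increasing in $y\in[0,1]$, and $y\le z^{-2}\le1$ because $1/2\le x\le1$. Replacing $y$ by $z^{-2}$ gives $\Phi_v^2\le\Gamma_1\Gamma_2$, where $\Gamma_1=12z-2z^2+6$ and $\Gamma_2=12z+6z^2-2$ are non-negative. Therefore
\[
6\Phi_v\le2\sqrt{9\Gamma_1\Gamma_2}\le9\Gamma_1+\Gamma_2=352-12(z-5)^2\le352,
\]
so $\Phi_v<59$.

Summing over all places, we obtain
\[
0=\sum_vn_v\log\Phi_v\le\log59-\log64+\frac4t\log\binom kj.
\]
The last term is $O(1/k)$, so this is false for large $k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:half}]
Suppose that $k$ is large and that $F$ is not locally forcing at $1/2$. By Theorem \ref{thm:even}, $k$ is odd. Lemma \ref{lem:product} gives $u\ne1/2$, and Lemma \ref{lem:conjugate} then shows that $e/N$ has the stated form.
\end{proof}

\section{Concluding remarks and open problems}

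We have proved Conjecture \ref{conj} for all graphs of even order at least $42$ at rational densities, for all but a few edge counts at density $1/2$, and for sparse and typical large graphs at all densities. The main open question is whether it holds for every sufficiently large graph. At density $1/2$, the only remaining task is to exclude solutions of \eqref{eq:main} with $k$ odd, $u=\bar p\neq 1/2$ and $e/N$ of small denominator.

The role of parity has a simple explanation. When $k$ is odd, every $t_j$ is even, so \eqref{eq:main} is unchanged on replacing $\mu$ by $-\mu$. The conclusion of Lemma \ref{lem:minus}, that $\mu$ is $\ell$-adically close to $-1$, is then no longer contradictory. For instance, the three-vertex path satisfies \eqref{eq:main} with $u=1/2$, $\lambda=-3$ and $\mu=-1$, although this solution does not come from a graphon. It would be interesting to extend the argument of Section \ref{sec:half} to other rational densities.

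Our methods give no information about small graphs. Since $P_j=P_{k-j}$, the system \eqref{eq:main} consists of $\lfloor k/2\rfloor$ non-trivial equations in two unknowns. It is overdetermined only when $k\ge6$, so the smallest cases of the conjecture may well behave differently from the large ones.

Finally, a positive answer to Lehmer's problem would replace $\log^5k$ in Theorem \ref{thm:sparse} by a constant multiple of $\log^2k$. Treating all graphs with at most $\varepsilon k^2$ edges at all real densities seems to need a further idea.

\end{document}
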